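\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\keywords{Invariant theory, quivers, degree bounds}
\subjclass{Primary 13A50}
\title{Semi--invariants of quivers from determinants of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}
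\begin{document}
\begin{abstract}
Schofield and Van den Bergh showed that the semi--invariants of a quiver
are spanned by determinants. We bound the size of the determinants that
are needed, in characteristic $0$. Suppose that those of weight $\sigma$
have size $n$. Then for all large $d$ the semi--invariants of weight
$d\sigma$ are polynomials, over the ring of invariants, in determinants of
size at most $11n^2+n$. The order $n^2$ is optimal. For matrix
semi--invariants this lowers the degree bound for separating invariants
from $O(n^3\log n)$ to $11n^2+n$. We also lower the bound for the null cone
from $n(n-1)$ to $n\lceil n/2\rceil$, bound all the generators in the
coprime case, and show that matrix semi--invariants can need generators of
degree $6n^2/5$.
\end{abstract}
\maketitle

\section{Notation and Introduction}

The ground field is algebraically closed of characteristic zero. By the
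Lefschetz principle we may take it to be $\C$.

Let $Q$ be a finite quiver, possibly with oriented cycles, and let $\alpha$
be a dimension vector, which we may assume to be nowhere zero. Consider a
map
\[
\phi:\bigoplus_v O(v)^{a(v)}\rightarrow\bigoplus_v O(v)^{b(v)}
\]
in the additive category generated by $Q$, that is, a matrix of linear
combinations of paths. A representation $W$ of dimension vector $\alpha$
turns $\phi$ into a matrix $W(\phi)$. If this matrix is square then
$P_\phi(W)=\det W(\phi)$ is a \emph{determinantal semi--invariant}. Its
character depends only on $a-b$, which we call the weight. We write
$\SI_\sigma$ for the space of semi--invariants of weight $\sigma$, so that
$\SI_0$ is the ring of invariants.

Fix $\sigma\neq0$ with $\sum_v\sigma(v)\alpha(v)=0$. Let $\sigma_+$ and
$\sigma_-$ be its positive and negative parts and put
\[
n=\sum_v\sigma_+(v)\alpha(v).
\]
We say that $\phi$ and $P_\phi$ have \emph{level} $d$ if $a=d\sigma_+$ and
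$b=d\sigma_-$. In that case $P_\phi$ is a determinant of size $dn$. The
basic example is the ring $R(n,m)$ of $\Sl_n\times\Sl_n$--invariants of $m$
matrices of size $n$, where level $d$ means degree $dn$.

The main theorem of Schofield and Van den Bergh \cite{SV} says that the
$P_\phi$ span all semi--invariants; see also Derksen and Weyman \cite{DW}
and Domokos and Zubkov \cite{DZ}. It gives no bound on the levels needed to
generate them. Using the regularity lemma of Ivanyos, Qiao and Subrahmanyam
\cite{IQS}, Derksen and Makam \cite{DM1} showed that any level $p\geq n-1$
defines the null cone of $R(n,m)$, and deduced that the levels up to $n^5$
generate this ring. In \cite{DM2} they showed that the levels up to
$4n^2\log_2n+12n^2-4n$ separate closed orbits. Other bounds for the null
cone are due to Belmans et al.\ \cite{BD}, in terms of the Tits form, and
to Iwamasa \cite{Iw}, in terms of the ranks of the matrices. In the other
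direction, Makam \cite{Ma} showed that generators of level $n$ occur.

Our main result, Theorem \ref{main}, is that for any $p\geq11n$ the
determinantal semi--invariants of levels $p$ and $p+1$ generate
$\SI_{d\sigma}$ over $\SI_0$ for all large $d$. The reason is that level
$p$ embeds the moduli space $\Proj R(n,m)$ as a scheme, singular points
included (Theorem \ref{embed}). The levels below $n$ do not suffice
(Theorem \ref{lower}), so the bound is optimal up to the constant. On the
way we show that any level $p\geq n/2$ defines the null cone (Theorem
\ref{null}).

The following consequence improves the bounds of \cite{DM1,DM2} and makes
\cite[Corollary 1.1]{SV} effective. Call $W$ \emph{$\sigma$--semistable} if
some element of some $\SI_{d\sigma}$, $d>0$, does not vanish at $W$. Let
$T_\phi$ be the cokernel of the map of projective representations defined
by $\phi$.

\begin{corollary}\label{cor}
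\begin{enumerate}
\item Let $p\geq n/2$. Then $W$ is $\sigma$--semistable if and only if
$\Hom(T_\phi,W)=\Ext(T_\phi,W)=0$ for some $\phi$ of level $p$.
\item If $\SI_0$ and the $P_\phi$ of levels $11n$ and $11n+1$ do not
separate two representations, then no $\SI_{d\sigma}$, $d\geq0$, separates
them.
\end{enumerate}
In particular the null cone of $R(n,m)$ is defined in degree
$n\lceil n/2\rceil$, and the elements of degree at most $11n^2+n$ form a
separating set.
\end{corollary}

This is proved in Section \ref{rep}.

Theorem \ref{main} leaves out finitely many $d$. When $\alpha$ is coprime
for $\sigma$ we bound the generators in all weights, by a different method
(Theorem \ref{coprime}). In general we do not: it remains open whether all
of $R(n,m)$ is generated in levels $O(n)$. We do show that Makam's lower
bound is not the answer, since generators of level $6n/5$ occur (Theorem
\ref{lower}).

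\section{Pencils and generic matrices}

A \emph{pencil} of size $n$ is a tuple $X=(X_1,\dots,X_m)$ of linear maps
$E\to F$ between spaces of dimension $n$. We may assume that $m\geq2$. For
$A\in\Mat_p^m$ put
\[
X(A)=\sum_aX_a\otimes A_a:E\otimes\C^p\to F\otimes\C^p,\qquad
\theta_X(A)=\det X(A).
\]
By \cite{SV} we have $R=R(n,m)=\bigoplus_dR_d$, where $R_d$ is spanned by
the functions $X\mapsto\theta_X(A)$ with $A$ of size $d$.

The pencil is \emph{semistable} if $\dim\sum_aX_aE'\geq\dim E'$ for all
subspaces $E'\subset E$. It is \emph{stable} if moreover the inequality is
strict for $E'\neq0,E$. Both properties persist over extension fields of
$\C$. By King \cite{Ki}, $X$ is semistable exactly when it is outside the
null cone. Furthermore the points of $\Proj R$ correspond to the direct
sums of stable pencils, and these are the pencils whose orbits are closed
in the semistable locus.

\begin{lemma}\label{reduce}
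For some $m$ there is a polynomial map $W\mapsto X_W$ to pencils of size
$n$ which induces a graded surjection
$\SI_0\otimes R(n,m)\to\bigoplus_{d\geq0}\SI_{d\sigma}$. For $A$ of size
$d$, the function $\theta_{X_W}(A)$ is a $P_\phi$ of level $d$, up to sign.
\end{lemma}

\begin{proof}
The proofs of \cite[Theorems 2.1 and 2.3]{SV} write a semi--invariant as a
combination of functions $P_\phi$ multiplied by traces of oriented cycles.
There $a(v)$ and $b(v)$ count the determinants of vectors and of covectors
used at $v$. The product of one determinant of each kind is a polynomial in
contractions, so we may assume $a(v)b(v)=0$. Thus the $P_\phi$ of level $d$
span $\SI_{d\sigma}$ over $\SI_0$. Since $\bigoplus_d\SI_{d\sigma}$ is
finitely generated, finitely many paths suffice for all $d$.

Put $E=\bigoplus W(v)^{\sigma_+(v)}$ and $F=\bigoplus W(v)^{\sigma_-(v)}$.
For each summand $W(v)$ of $E$, each summand $W(w)$ of $F$ and each of our
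paths from $v$ to $w$, include in $X_W$ the map $E\to F$ whose only block
is given by that path.
\end{proof}

Let $L$ be the field of rational functions on $\Mat_p^m$, on which $\Gl_p$
acts by conjugation. Let $Z\subset L$ be the field of invariants and let
$D\subset\Mat_p(L)$ be the algebra of equivariant rational maps. We use the
classical fact that $D$ is a division algebra with centre $Z$ and
$D\otimes_ZL=\Mat_p(L)$; see \cite{Sa}. It contains the generic matrices
$A_a$.

Let $H$ be a finite dimensional $\C$--space. The \emph{support} of
$d\in H\otimes D$ is the subspace of $H\otimes L$ spanned by its $p^2$
matrix entries. It has a basis in $H\otimes Z$, and its dimension is that
of the $Z$--span of the coordinates of $d$ in $D$.

For an index $a$ and $x\in D$ let
$\partial_x=\sum x_{ij}\,\partial/\partial(A_a)_{ij}$. These derivations
preserve $Z$ and $D$, and they span all derivations of $L$. A subspace of
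$H\otimes L$ which is stable under them is defined over $\C$, as one sees
from its reduced echelon basis.

The \emph{length} of $T\in\End_Z(D)=D\otimes_ZD^{\mathrm{op}}$ is the least
$s$ for which $T(x)=\sum_{l=1}^sy_lxz_l$. Both length and rank may be
computed in $\Mat_p(L)$. The next lemma holds for any central division
algebra of dimension $p^2$. It and its proof are taken from Iwamasa
\cite{Iw}, who uses it for his bound on the null cone.

\begin{lemma}\label{length}
If $T\neq0$ has length $s$ and rank $t$, then $st\geq p^2$.
\end{lemma}

\begin{proof}
The $z_l$ are independent over $Z$, so there is no non--trivial identity
$\sum y'_lxz_l=0$. Hence the vectors $(xz_1,\dots,xz_s)$ span $D^s$ as a
right $D$--space. Choose $x_i,t_i\in D$ with
$\sum_{i=1}^sx_iz_lt_i=\delta_{l1}$. Then $y_1x=\sum_iT(xx_i)t_i$, which
writes a bijection as a sum of $s$ maps of rank at most $t$.
\end{proof}

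\begin{lemma}\label{vectors}
Let $H'$ be the sum of the supports of $d_1,\dots,d_t\in H\otimes D$, and
let $c_1,\dots,c_t$ be generic column vectors. Then the $p$ entries of
$\sum d_ic_i$ span a space of dimension $\min(p,\dim H')$. In particular,
if this dimension is less than $p$ then they span $H'$. The same holds for
row vectors.
\end{lemma}

\begin{proof}
Choose $\min(p,\dim H')$ elements $\eta_l\in H^*$ which are independent on
$H'$. Suppose that the vectors $\sum_i\eta_l(d_i)c_i$ are dependent, and
take a minimal dependent subfamily, with $\rho+1\leq p$ members. It
satisfies a relation with coprime coefficients $g_l\in\C[A,c]$, which is
unique up to a constant. By Cramer's rule the $g_l$ have degree at most
$\rho<p$ in $c$. By uniqueness $\Gl_p$ multiplies them by a power of the
determinant. The scalar matrices fix $A$, so the degree in $c$ is a
multiple of $p$, and hence is $0$. Then $\sum g_l\eta_l$ vanishes on $H'$,
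a contradiction.
\end{proof}

\begin{theorem}\label{null}
If $X$ is semistable of size $n$ and $p\geq n/2$, then $\theta_X$ is not
identically zero on $\Mat_p^m$.
\end{theorem}

\begin{proof}
A semistable pencil is block triangular with stable diagonal blocks, so we
may assume that $X$ is stable. Suppose that $X(A)$ is singular over $D$.
Let $E_0\subset E$ be a minimal subspace for which $X(A)$ kills some
non--zero $\psi\in E_0\otimes D$, and let $\nu$ be the dimension of the
support of $\psi$. We claim that $\nu\geq p$.

Multiplying on the right, we may make one coordinate of $\psi$ equal to
$1$. Then $\partial_x\psi\in E_1\otimes D$ for a hyperplane $E_1$ of $E_0$,
and
\begin{equation}\label{diff}
X(A)\,\partial_x\psi=-(X_a\otimes x)\psi .
\end{equation}
By minimality $X(A)$ has a left inverse on $E_1\otimes D$. So for
$u\in E_0^*\otimes Z$ the map $x\mapsto u\,\partial_x\psi$ has length at
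most $\nu$. If $u\psi=0$ then this map equals $-(\partial_xu)\psi$, and its
rank is also at most $\nu$.

Assume $\nu<p$. By Lemma \ref{length} the space of those $u$ with $u\psi=0$
is stable under derivations. It is therefore defined over $\C$, and it is
zero by minimality. So the support of $\psi$ is all of $E_0\otimes L$. Now
\eqref{diff} shows that $(\sum X_aE_0)\otimes L^p$ lies in the image of
$E_1\otimes L^p$. This contradicts semistability and proves the claim.

By transposition there is a row $\varphi\in F^*\otimes D$ with
$\varphi X(A)=0$ whose support has dimension $\nu'\geq p$. By \eqref{diff}
we have $\varphi(X_a\otimes x)\psi=0$ for all $a$ and $x$. So the support
of $\varphi$ annihilates the images under the $X_a$ of the support of
$\psi$. Stability gives $n-\nu'>\nu$, whence $n>2p$.
\end{proof}

\section{Stable pencils}

In this section $K$ is a stable pencil of size $r$. We write
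$\theta=\theta_K$ and $G=G(A)=K(A)^{-1}$. The \emph{rank} of an element of
$E\otimes\C^p$ or $(F\otimes\C^p)^*$ is its rank as an $r$ by $p$ matrix.
We shall prove the following.

\begin{proposition}\label{pole}
Let $p\geq11r$. There is an $A\in\Mat_p^m$ such that the kernel and the
left kernel of $K(A)$ are lines, spanned by vectors of rank $r$. Given
finitely many stable pencils $K'\not\cong K$ of size at most $r$, we can
also arrange that all $K'(A)$ are invertible.
\end{proposition}

The hypersurfaces $\theta=0$ for large $p$ were studied by Helton, Klep and
Vol\v ci\v c \cite{HKV}. The point here is that $p$ is linear in $r$. Our
plan is to lower the rank of a matrix until it is one, as is done in
Shitov's work on lengths of matrix algebras \cite{Sh}.

Write $G=\sum G_{ij}\otimes e_{ij}$, and let $\cV(A)\subset\Hom(F,E)$ be
the span of the $G_{ij}$. For $N\in\Hom(E,F)$ let $G[N]$ be the $p$ by $p$
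matrix $(\Tr NG_{ij})$. Thus $G[vu]=uGv$ for $u\in E^*$ and $v\in F$.

\begin{lemma}\label{trans}
Let $A$ be generic of size $p>r\sqrt2$, and let $Z_1/Z$ be a finite
extension of degree prime to $p$. Then $uGv\neq0$ for all non--zero
$u\in E^*\otimes Z_1$ and $v\in F\otimes Z_1$.
\end{lemma}

\begin{proof}
The algebra $D\otimes_ZZ_1$ is a division algebra, and the $\partial_x$
extend to it. Fix $u\neq0$ and let $F'=\{v:uGv=0\}$. For $v\in F'$ we have
\[
uG(K_a\otimes x)Gv=(\partial_xu)Gv+uG(\partial_xv).
\]
As a function of $x$ this has length at most $r$ and rank at most $2r$, so
it vanishes by Lemma \ref{length}. Extend scalars to $LZ_1$ and put
$E'=\sum G_{ij}F'$. We have shown that $K_aE'\subset F'$ for all $a$. Since
$G$ is invertible, $\dim E'\geq\dim F'$ and $F'\neq F$. Stability forces
$F'=0$.
\end{proof}

Let $\cP_p$ be the closure of the set of all $G(A)$ with $A$ of size $p$.
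It is a cone. The \emph{gradient} of a function $h$ of $A$ is the tuple of
matrices with $(j,i)$--entry $\partial h/\partial(A_a)_{ij}$. Its
\emph{column space} is the sum of the column spaces of these matrices. The
gradient of $\log\theta$ is $\Gamma(A)=(G[K_a])_a$.

\begin{lemma}\label{conormal}
Let $p\geq r/2$ and let $h$ be an irreducible factor of $\theta$. There is
a $b\geq1$ such that $h^b$ divides $\theta$, $\cP_p$ contains a matrix of
rank $b$, and the following hold at a general point of $h=0$.
\begin{enumerate}
\item The column space of the gradient of $h$ has dimension at most $r/b$.
\item The array $\partial h/\partial(A_a)_{ij}$ is a limit of arrays
$\varphi_iK_a\psi_j$ with $\varphi_i\in F^*$, $\psi_j\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K(A)$ in Smith form over the local ring of the divisor $h=0$. Let
$h^\mu$ be the highest elementary divisor, and suppose that it occurs $b$
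times. Then $h^b$ divides $\theta$, and $h^\mu G$ is regular of rank $b$ at
a general point of the divisor.

The Smith form also provides $b$ columns $\Psi$ and $b$ rows $\Phi$ such
that $K(A)\Psi$ and $\Phi K(A)$ are divisible by $h^\mu$ and
$\Phi K(A)\Psi=h^\mu1_b$. Differentiating the last equation gives
\[
\frac{\Phi(K_a\otimes e_{ij})\Psi}{\mu h^{\mu-1}}\equiv
\frac{\partial h}{\partial(A_a)_{ij}}\,1_b\pmod h.
\]
A diagonal entry gives (2). For (1), assemble these $b$ by $b$ blocks into
one matrix with block rows $(a,i)$ and block columns $j$. The left side
factors through $E$ and so has rank at most $r$. The rank of the right side
is $b$ times the dimension of the column space.
\end{proof}

\begin{lemma}\label{root}
$\cP_{6r}$ contains a non--zero matrix of rank at most $\sqrt r$.
\end{lemma}

\begin{proof}
Suppose not. For tuples $A^0,\dots,A^l$ of size $2r$ at which
$\theta\neq0$, let $\cT(A^0,\dots,A^l)$ be the span of the matrices
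\[
G(A^0)[K_{a_0}g_1K_{a_1}\cdots g_lK_{a_l}],\qquad g_i\in\cV(A^i).
\]

\emph{Step 1: $\dim\cT(A^0,\dots,A^l)<r$ for $l=1,2$.}
Restrict $\Gamma$ to a general line in $\Mat_{6r}^m$ along which only one
row varies. On this line $\theta$ has degree $r$, and $\Gamma$ has simple
poles and is bounded at infinity. In Lemma \ref{conormal} we always have
$b>\sqrt r$. So there are fewer than $\sqrt r$ poles, and the column space
of each residue has dimension less than $\sqrt r$. By partial fractions,
the column space of $\Gamma(A)-\Gamma(\tilde A)$ has dimension less than
$r$ for $A,\tilde A$ on the line. By continuity and change of basis this
holds whenever $A_a-\tilde A_a=cb_a$ for a column $c$ and rows $b_a$, and
$\theta(A)\theta(\tilde A)\neq0$.

Apply this to
\[
A=\begin{pmatrix}A^0&U&0\\0&A^1&V\\0&0&A^2\end{pmatrix},\qquad U_a=cb_a,
\]
with general data, where $\tilde A$ is obtained by setting $U=0$. Write
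$G^i=G(A^i)$ and $\pi=\sum K_a\otimes b_a$. The upper right block of $G(A)$
is $G^0K(U)G^1K(V)G^2$. Hence the vectors
\[
G^0\bigl[(\pi G^1K(V)G^2e_j)K_a\bigr]c,
\]
for all $j$ and $a$, span a space of dimension less than $r$.

We now use Lemma \ref{vectors} three times. Applied to $A^2$ and the rows
of $V$, for each $a$, it shows that this space contains all vectors
$G^0[(\pi G^1e_i)K_{a'}g_2K_a]c$. Applied to $A^1$ and the rows $b_a$, for
each $a',g_2,a$, it shows that the space contains $\cT(A^0,A^1,A^2)c$.
Applied to $A^0$ and $c$, it gives $\dim\cT(A^0,A^1,A^2)<r$. The block
$-G^0K(U)G^1$ gives the case $l=1$ in the same way. These inequalities are
closed conditions, so they hold for all tuples, over any extension field.

\emph{Step 2.} Say that $g\in\Hom(F,E)$ is \emph{orthogonal} to $A'$ if
$\Tr(K_agK_{a'}g')=0$ for all $a,a'$ and all $g'\in\cV(A')$. We claim that
for a general pair $(A,A')$ of size $2r$, an element of $\cV(A)$ which is
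orthogonal to $A'$ is orthogonal to every tuple of size $2r$.

Fix $A$, let $A'$ be generic, and put $G'=G(A')$. Let $g\in\cV(A)\otimes Z$
be orthogonal to $A'$, so that $G'[K_agK_{a'}]=0$. Differentiation gives
\[
\bigl(G'(K_{a''}\otimes x)G'\bigr)[K_agK_{a'}]=G'[K_a(\partial_xg)K_{a'}].
\]
The right side lies in $\cT(A',A)$. The left side can be written as
$\sum y_lxz_l$ with all $y_l$ in $\cT(A',A',A)$. By Step 1 and Lemma
\ref{length} both sides vanish. So the space of such $g$ is stable under
derivations and is defined over $\C$, which proves the claim.

\emph{Step 3.} Fix a general $A'$ and a non--zero $v\in F$, and let $A$ be
generic. We claim that $uGv\in\cT(A,A')$ for some non--zero
$u\in E^*\otimes Z$.

Suppose not. Then for general $A$ the matrices $uGv$ form a space of
dimension $r$ which meets $\cT(A,A')$ in zero. The sum of these two spaces
has dimension less than $2r$. By Lemma \ref{vectors} the map $Y\mapsto Yc$
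is injective on it for general $c$, so every linear form on it is
$Y\mapsto bYc$ for some row $b$. Write $v=\sum K_ay_a$. We can then choose
rows $b_a$ such that $g_a=b_aGc\in\cV(A)$ is orthogonal to $A'$ and
$g_av=y_a$. The endomorphism $M=\sum K_ag_a$ of $F$ fixes $v$.

On the other hand, for $B_a=cb_a$ and small $t$ we have
\[
\sum_aK_a\,b_aG(A+tB)c=M(1+tM)^{-1}.
\]
By Step 2 the $g_a$ are orthogonal to $A+tB$, so
$\Tr(M^2(1+tM)^{-1})=0$. Hence $M$ is nilpotent. This contradiction proves
the claim.

\emph{Step 4.} We now have $G[vu-N]=0$, where $N$ is a $Z$--linear
combination of maps $K_ag'K_{a'}$ with $g'\in\cV(A')$. Therefore
\[
\bigl(G(K_a\otimes x)G\bigr)[vu-N]=G[\partial_x(vu-N)].
\]
The right side has rank less than $2r$ as a function of $x$. On the left,
the term in $vu$ has length at most $r$, and the term in $N$ is
$\sum y_lxz_l$ with all $z_l$ in $\cT(A,A',A)$. So the length is also less
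than $2r$, and both sides vanish by Lemma \ref{length}.

Comparing the factors to the right of $x$, we find that
$(uG_{ij}K_a)Gv\in\cT(A,A',A)$ for all $i,j,a$. By Lemma \ref{trans} the
$uG_{ij}$ span $F^*\otimes L$, so the $uG_{ij}K_a$ span $E^*\otimes L$. By
the same lemma the $r$ coordinates of $Gv$ are independent. Thus
$\dim\cT(A,A',A)\geq r$, contrary to Step 1.
\end{proof}

For the rest of the section we consider tuples
\begin{equation}\label{block}
A=\begin{pmatrix}A'&U\\V&A''\end{pmatrix},\qquad N=K(U)G(A'')K(V).
\end{equation}
The Schur complement of $K(A'')$ in $K(A)$ is $K(A')-N$. By Bertrand's
postulate we can fix a prime $q$ with $r\sqrt2<q<3r$.

\begin{lemma}\label{one}
$\cP_{6r+q}$ contains a matrix of rank one.
\end{lemma}

\begin{proof}
Take $P\in\cP_{6r}$ of rank $j$ with $1\leq j\leq\sqrt r$, and factor it as
$P=\Psi\Phi$ through $\C^j$. Let $A''$ have size $q$. In \eqref{block},
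replace $(U,V,A'')$ by $(tU,tV,t^2A'')$, let $t\to\infty$, and then let
$G(A')\to P$. This shows that
\[
\Psi(1-M)^{-1}\Phi\oplus0\in\cP_{6r+q},\qquad M=\Phi N\Psi,
\]
whenever $1-M$ is invertible.

Now let $A''$ and $V$ be generic, and work over an algebraically closed
field containing their entries. Write $\Psi_l:\C^j\to E$ and
$\Phi_i:F\to\C^j$ for the components of $\Psi$ and $\Phi$. Since $j^2<q$,
Lemma \ref{vectors}, applied to the columns of $V$, shows that as $U$
varies $M$ runs through the whole span $H'$ of the matrices
$\Phi_iK_agK_{a'}\Psi_l$ with $g\in\cV(A'')$. This space has a basis over
$Z$. Let $\mathcal C$ be the closure of the set of inverses of invertible
elements in the span of $H'$ and $1$. Then $\Psi C\Phi\oplus0$ is a point
of $\cP_{6r+q}$ for every $C\in\mathcal C$. By the Nullstellensatz it is
enough to find an element of rank one in $\mathcal C$.

Choose a non--zero $C\in\mathcal C$ of least rank $\rho$ among those
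defined over a finite extension $Z_1/Z$ of degree prime to $q$. Such
elements exist, since $1\in\mathcal C$. Factor $C=C_1C_2$ through
$Z_1^\rho$, and let $M\in H'$. The identity
$(Y-M)^{-1}=(1-Y^{-1}M)^{-1}Y^{-1}$ shows, on passing to the limit, that
\[
C_1(t-C_2MC_1)^{-1}C_2\in\mathcal C
\]
for general $t$. Suppose that $\rho\geq2$. By Lemma \ref{trans} there is an
$M$ over $Z$ for which $C_2MC_1$ has a non--zero off--diagonal entry. Let
$t$ tend to an eigenvalue of $C_2MC_1$. The leading coefficient of the
resolvent has its image in the eigenspace, which is a proper subspace. So
we obtain a non--zero element of $\mathcal C$ of rank less than $\rho$. It
is defined over an extension of $Z_1$ of degree at most $\rho<q$. As $q$ is
prime, this contradicts the choice of $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pole}]
Let $\psi\varphi\in\cP_{6r+q}$ have rank one, and let $A''$ have size
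$p-6r-q\geq2r$. There are non--zero $u\in E^*$ and $v\in F$ such that, for
any column $c$ and row $b$, we can solve $K(V)\psi=v\otimes c$ and
$\varphi K(U)=u\otimes b$. Take $A'',b,c$ general. By Lemmas \ref{trans}
and \ref{vectors}, the vectors $G(A'')K(V)\psi$ and $\varphi K(U)G(A'')$
have rank $r$, and $\varphi N\psi\neq0$.

Choose $A'$ with $G(A')$ close to $\psi\varphi$. Then $G(A')N$ has a simple
eigenvalue $\lambda\neq0$ with eigenvector $\psi'$ close to $\psi$, and
$NG(A')$ has a left eigenvector $\varphi'$ for $\lambda$ close to
$\varphi$. Use $\lambda^{-1}U$ in place of $U$ in \eqref{block}. The kernel
and the left kernel of $K(A)$ are then spanned by
\[
(\psi',\,-G(A'')K(V)\psi')\quad\text{and}\quad
(\varphi',\,-\lambda^{-1}\varphi'K(U)G(A'')),
\]
and both vectors have rank $r$.

At any point with these properties the derivatives of $\theta$ are, up to a
common non--zero factor, the numbers $\varphi_iK_a\psi_j$ formed from the
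components of the two kernel vectors. So $A$ is a smooth point of
$\theta=0$. Let $h=0$ be the component through $A$. Its general point has
the same properties.

Suppose that $h$ divides $\theta_{K'}$. The $\psi_j$ span $E$ and the
$\varphi_i$ span $F^*$. So Lemma \ref{conormal}(2) for $K'$ shows that $K$
is a limit of pencils $f'K'f$, with linear maps $f:E\to E'$ and
$f':F'\to F$. Stability is open and $K'$ has size at most $r$, so $f$ and
$f'$ are eventually invertible. The orbit of $K'$ is closed in the
semistable locus, whence $K\cong K'$, which was excluded. Thus a general
point of $h=0$ has all the required properties.
\end{proof}

\section{Generating the semi--invariant polynomial functions}

We treat pencils first and then pass to quivers.

\begin{theorem}\label{embed}
For $p\geq11n$ the space $R_p$ defines a closed embedding of $\Proj R(n,m)$
in projective space.
\end{theorem}

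\begin{proof}
By Theorem \ref{null} it defines a morphism, which sends $X$ to the
polynomial $\theta_X$ on $\Mat_p^m$, up to a scalar. We must show that this
morphism is injective on points and on Zariski tangent spaces. Let
$K^1,\dots,K^s$ be non--isomorphic stable pencils $E_i\to F_i$, of sizes
$r_1\geq\dots\geq r_s$.

Suppose that $\bigoplus(K^i)^{e_i}$ and $\bigoplus(K^i)^{e'_i}$ are
distinct points with the same image. Then
$\prod\theta_{K^i}^{e_i-e'_i}$ is a non--zero constant. Let $i$ be the
first index with $e_i\neq e'_i$. By Proposition \ref{pole} there is a point
at which $\theta_{K^i}$ vanishes and the later factors do not. This is a
contradiction.

\emph{Tangent vectors.} Let $X=\bigoplus(K^i)^{e_i}$ with all $e_i>0$. In
$\Hom(E_i,F_j)^m$ choose a complement to the space of tuples $K^jf-f'K^i$,
where $f:E_i\to E_j$ and $f':F_i\to F_j$. Form a quiver with an arrow
$\gamma:i\to j$ for each element $\xi_\gamma$ of a basis of this
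complement. The pencils $X+\sum\xi_\gamma\otimes y_\gamma$, where $y$ is a
representation of dimension vector $e=(e_i)$, form a slice to the orbit of
$X$. By Luna's theorem \cite{Lu}, the quotient of the slice by
$\prod\Gl_{e_i}$ is \'etale over $\Proj R$ at $y=0$. By \cite{LP} its
coordinate ring is generated by the traces $t_w(y)$ of closed paths $w$.

A tangent vector at $X$ is therefore a linear form $\tau$ on this ring
which kills the constants and all products of two or more traces. It kills
all but finitely many $t_w$. Put
\[
G_j=K^j(A)^{-1},\qquad z_\gamma=G_j\,\xi_\gamma(A)\quad(\gamma:i\to j).
\]
On the slice our determinant is
$\theta_X(A)\det(1+\sum z_\gamma\otimes y_\gamma)$. Suppose that the image
of $\tau$ is zero. Expanding the logarithm, we find that
\begin{equation}\label{tangent}
\sum_w\frac{(-1)^{|w|}}{|w|}\,\tau(t_w)\,t_w(z)=\text{constant}
\end{equation}
as a function of $A$. The \emph{type} of $w$ is the vector which counts its
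visits to the vertices; this is the multidegree of $t_w(z)$ in
$G_1,\dots,G_s$. We move the constant to the left and regard it as a term
of type $0$. Assume that $\tau\neq0$, and let $\nu$ be the
lexicographically largest type of a path with $\tau(t_w)\neq0$.

\emph{Taking residues.} For each of the $e_i$ copies of each $K^i$, reserve
$r_i$ rows and $r_i$ columns of $A$, indexed by bases of $F_i$ and $E_i$.
Different copies get disjoint sets. The identity tensors on these rows and
columns define maps
\[
\Psi_i:\C^{e_i}\to E_i\otimes\C^p,\qquad \Phi_i:F_i\otimes\C^p\to\C^{e_i}.
\]
Each entry of $\Phi_j\xi(A)\Psi_i$ is a linear form in
$\xi\in\Hom(E_i,F_j)^m$. Its coefficients make up one of the reserved
blocks of $A$, so these forms can be prescribed independently. Let $\cA_j$
be the vector space of those $A$ with $K^i(A)\Psi_i=0$ and $\Phi_iK^i(A)=0$
for all $i\leq j$.

For general $A\in\cA_j$, the matrix $K^j(A)$ has corank exactly $e_j$ and
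$K^l(A)$ is invertible for $l>j$. To see this, take for each $i\leq j$
a family of $e_i$ tuples given by Proposition \ref{pole} for $K^i$, at
which the later pencils are invertible. Since $p\geq11\sum e_ir_i$, we can
make all their sizes add up to $p$. Their direct sum has the required
coranks, and it lies in $\cA_j$ after a change of bases, because the kernel
vectors have full rank.

Using only blocks reserved for $K^j$, choose $B\in\cA_{j-1}$ with
$\Phi_jK^j(B)\Psi_j=1$. For general $A\in\cA_j$ we then have
\[
\lim_{\epsilon\to0}\epsilon\,K^j(A+\epsilon B)^{-1}=\Psi_j\Phi_j.
\]
Let $S_j$ be the sum of those terms of \eqref{tangent} whose type begins
with $\nu_1,\dots,\nu_j$, with $G_i$ replaced by $\Psi_i\Phi_i$ for
$i\leq j$. Then $S_0=0$ on $\cA_0=\Mat_p^m$, and
$S_j(A)=\lim\epsilon^{\nu_j}S_{j-1}(A+\epsilon B)$ for general $A\in\cA_j$.
By induction $S_s=0$ on $\cA_s$. In other words the polynomial
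\[
\Pi(y)=\sum_{w\text{ of type }\nu}\tau(t_w)\,t_w(y)
\]
vanishes at $y_\gamma=\Phi_j\xi_\gamma(A)\Psi_i$ for all $A\in\cA_s$.

Every $y$ of dimension vector $e$ arises in this way. Indeed, let $A$ be
zero outside the reserved blocks. Then $A\in\cA_s$ as soon as the forms
given by these blocks kill the tuples $K^jf-f'K^i$, and their values on the
$\xi_\gamma$ are still free. So $\Pi=0$. But the $t_w$ have real
coefficients, and the linear form $g\mapsto\overline{\tau(\bar g)}$ sends
$\Pi$ to $\sum|\tau(t_w)|^2>0$. Hence $\tau=0$.
\end{proof}

\begin{theorem}\label{main}
Let $Q$, $\alpha$ and $\sigma$ be arbitrary, and let $p\geq11n$. For all
sufficiently large $d$, the space $\SI_{d\sigma}$ is spanned over $\SI_0$
by products of determinantal semi--invariants of levels $p$ and $p+1$.
\end{theorem}

\begin{proof}
By Lemma \ref{reduce} it is enough to show that the subalgebra $R'$ of $R$
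generated by $R_p$ and $R_{p+1}$ has finite codimension. By Theorem
\ref{null}, $R$ is a finite $R'$--module. Take non--zero $f\in R_p$ and
$g\in R_{p+1}$. By Theorem \ref{embed} the localisations $R'_f$ and $R_f$
agree in degree $0$. Since $g/f$ has degree $1$, it follows that
\begin{equation}\label{local}
R'_{fg}=R_{fg}.
\end{equation}
By Theorem \ref{null} the products $fg$ have no common zero on $\Proj R$.
So $R/R'$ is supported at the vertex and has finite dimension.
\end{proof}

Say that $\alpha$ is \emph{coprime} for $\sigma$ if the only integer
vectors $s$ on the support of $\sigma$ with $0\leq s\leq\alpha$ and
$\sum\sigma(v)s(v)=0$ are $0$ and the restriction of $\alpha$. In this case
the geometric method of Kempf, Lascoux and Weyman \cite{We} handles every
weight.

\begin{theorem}\label{coprime}
Let $\alpha$ be coprime for $\sigma$, and suppose that
\[
p\geq\frac14\sum_{\sigma(v)>0}\alpha(v)^2,\qquad
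q\geq\frac14\sum_{\sigma(v)<0}\alpha(v)^2.
\]
Then $\SI_{p\sigma}\SI_{q\sigma}=\SI_{(p+q)\sigma}$. Hence
$\bigoplus_{d\geq0}\SI_{d\sigma}$ is generated over $\SI_0$ by the $P_\phi$
of level less than $p+q$.
\end{theorem}

\begin{proof}
As in Lemma \ref{reduce}, we may replace $Q$ by a bipartite quiver whose
arrows are paths from vertices with $\sigma>0$ (sources) to vertices with
$\sigma<0$ (sinks). Put $d=p+q$ and $U_v=\C^{d|\sigma(v)|}$. The maps of
level $d$ form a vector space with coordinate ring
$S=\Sym(\bigoplus_{v\to w}U_v\otimes U_w)$.

Suppose that a non--zero linear form $\tau$ on $\SI_{d\sigma}$ kills
$\SI_{p\sigma}\SI_{q\sigma}$. Then $f(\phi)=\tau(P_\phi)$ is non--zero and
spans a copy of $\bigotimes(\det U_v)^{\alpha(v)}$ in $S$. Let $Y$ be the
product of the Grassmannians of subspaces $\mathcal R_v\subset U_v$ of
codimension $c_v$, where $c_v=q\sigma(v)$ at sources and $c_v=p|\sigma(v)|$
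at sinks. Put $\xi=\bigoplus_{v\to w}\mathcal R_v\otimes\mathcal R_w$. If
$\phi$ vanishes on a fibre of $\xi$, then it is block triangular with
diagonal blocks of levels $p$ and $q$, and so $f(\phi)=0$. Thus $f$ is a
section of the ideal of $\mathcal O_Y\otimes S$ generated by $\xi$.

The Koszul resolution of this ideal shows that the character of $f$ occurs
in $H^j(Y,\Lambda^{j+1}\xi)\otimes S$ for some $j\geq0$. By Bott's theorem
\cite[Chapter 4]{We}, a Schur functor $S_\mu\mathcal R_v$ has cohomology
only if $\mu_s\geq c_v+s$ and $\mu_{s+1}\leq s$ for some $s\geq0$, where
$\mu_0=\infty$. The cohomology is then $S_\lambda U_v$ in degree $sc_v$,
with
\[
\lambda=(\mu_1-c_v,\dots,\mu_s-c_v,s^{c_v},\mu_{s+1},\dots).
\]
We obtain integers $s_v$ and partitions $\lambda^v$ with $j=\sum s_vc_v$.
The sizes $|\lambda^v|$ add up to $j+1$ over the sources, and also over the
sinks. As $S$ is a polynomial representation, $\lambda^v_1\leq\alpha(v)$.
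Hence
\[
s_v\leq\alpha(v),\qquad
|\lambda^v|\leq d|\sigma(v)|s_v+s_v(\alpha(v)-s_v).
\]
Let $x$ and $y$ be the sums of $|\sigma(v)|s_v$ over the sources and the
sinks. Let $C_+\leq p$ and $C_-\leq q$ be the corresponding sums of
$s_v(\alpha(v)-s_v)$. Then $j=qx+py$, and we find that $p(y-x)<C_+$ and
$q(x-y)<C_-$. So $x=y$ and $C_+>0$, which contradicts coprimality.
\end{proof}

For example, if $a$ and $b$ are coprime then the
$\Sl_a\times\Sl_b$--invariants of any number of $a$ by $b$ matrices are
generated in degrees below $ab(\lceil a^2/4\rceil+\lceil b^2/4\rceil)$. The
bound in \cite{DM1} for this case is $(ab)^4$.

We end the section with lower bounds. The second one extends Makam's
argument \cite{Ma} from one alternating set of variables to two.

\begin{theorem}\label{lower}
\begin{enumerate}
\item If $m\geq2n$, the subalgebra of $R(n,m)$ generated by the levels
below $n$ contains no $R_d$ with $d\geq n$.
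\item If $5$ divides $n$ and $m\geq6n^2/5$, then $R(n,m)$ needs a generator
of level $6n/5$, that is, of degree $6n^2/5$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $s_l$ be the standard polynomial of degree $l$. The alternating
conjugation invariants of $d$ by $d$ matrices form an exterior algebra on
$\Tr s_1,\Tr s_3,\dots,\Tr s_{2d-1}$, and $\Tr s_l=0$ for $l\geq2d$
\cite{Ko}. For $f\in R$, antisymmetrise the multilinear part of
$f(1,y_1,\dots,y_{2n-1},0,\dots,0)$, and let $\tau(f)$ be the coefficient
of $\Tr s_{2n-1}$ in the result. Then $\tau$ is a derivation at the point
$(1,0,\dots,0)$. As in \eqref{tangent}, its value on $\theta_X(A)$ is a
non--zero multiple of
\[
\det(A_1)^n\,\Tr s_{2n-1}(A_1^{-1}A_2,\dots,A_1^{-1}A_{2n}).
\]
So $\tau$ kills $R_d$ exactly when $d<n$. Being a derivation, it then kills
the subalgebra generated by these $R_d$.

(2) Call $d>0$ \emph{admissible} if there is a non--zero multilinear
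invariant of level $d$ which is alternating in each of two complementary
sets of variables. Suppose that such an invariant is a sum of products of
invariants of lower level. Antisymmetrising these products in the two sets
shows that $d$ is a sum of two admissible numbers.

We have $\Lambda(\C^n\otimes\C^n)=\bigoplus S_\lambda\C^n\otimes
S_{\lambda'}\C^n$, summed over the partitions in the $n$ by $n$ square. So
$d$ is admissible if and only if there are two such partitions with
$\lambda_i+\mu_{n+1-i}=\lambda'_i+\mu'_{n+1-i}=d$ for $1\leq i\leq n$. Let
$\kappa$ be the complement of $\mu$ in the square and put $c=d-n$. The
conditions become
\[
\lambda_i=\kappa_i+c,\qquad\lambda'_i=\kappa'_i+c\qquad(1\leq i\leq n).
\]
For $c>0$ the second condition says that
$\lambda=(n^c,\kappa_1,\kappa_2,\dots)$. The first then gives
$\kappa_i=n-c\lceil i/c\rceil$, and $\kappa_n=\lambda_{n+c}=0$ shows that
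$c$ divides $n$. Conversely, if $c$ divides $n$ then this formula gives
self--conjugate $\kappa$ and $\lambda$ which satisfy both conditions. For
$c<0$ we exchange $\kappa$ and $\lambda$. Thus $d$ is admissible if and
only if $d=n$ or $d-n$ divides $n$.

In particular $6n/5$ is admissible. Every admissible number is at least
$n/2$, and only $n/2$ and $2n/3$ can be admissible and at most $7n/10$. No
two of these add up to $6n/5$.
\end{proof}

\section{Consequences for representations}\label{rep}

Let $P_v$ be the projective representation with $\Hom(P_v,W)=W(v)$. A map
$\phi$ of level $p$ corresponds to a map
\[
\hat\phi:\bigoplus_vP_v^{p\sigma_-(v)}\to\bigoplus_vP_v^{p\sigma_+(v)}
\]
with cokernel $T_\phi$, and $\Hom(\hat\phi,W)=W(\phi)$; see
\cite[\S3]{SV}. Hence $\Hom(T_\phi,W)$ is the kernel of $W(\phi)$. The path
algebra is hereditary, so the image of $\hat\phi$ is projective and
$\Ext(T_\phi,W)$ is a direct summand of the cokernel of $W(\phi)$. Since
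$W(\phi)$ is square, we obtain
\begin{equation}\label{perp}
P_\phi(W)\neq0\iff\Hom(T_\phi,W)=\Ext(T_\phi,W)=0.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
If $W$ is $\sigma$--semistable then $X_W$ is semistable by Lemma
\ref{reduce}. By Theorem \ref{null} some $P_\phi$ of level $p$ does not
vanish at $W$. The converse is clear, so (1) follows from \eqref{perp}.

For (2), put $p=11n$ and let $R'$ be as in the proof of Theorem \ref{main}.
The algebra $R'$ takes the same values on the pencils of the two
representations. By Theorem \ref{null}, either both pencils lie in the null
cone, or some product $fg$ with $f\in R_p$ and $g\in R_{p+1}$ is non--zero
on both. In either case all of $R$ takes the same values on them; in the
second case this follows from \eqref{local}. Lemma \ref{reduce} now gives
(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
P.~Belmans, C.~Damiolini, H.~Franzen, V.~Hoskins, S.~Makarova and
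T.~Tajakka, {\em Projectivity and effective global generation of
determinantal line bundles on quiver moduli}, arXiv:2210.00033.

\bibitem{DM1}
H.~Derksen and V.~Makam, {\em Polynomial degree bounds for matrix
semi-invariants}, Adv. Math. {\bf 310} (2017), 44--63.

\bibitem{DM2}
H.~Derksen and V.~Makam, {\em Algorithms for orbit closure separation for
invariants and semi-invariants of matrices}, Algebra Number Theory {\bf 14}
(2020), 2791--2813.

\bibitem{DW}
H.~Derksen and J.~Weyman, {\em Semi-invariants of quivers and saturation
for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. {\bf 13}
(2000), 467--479.

\bibitem{DZ}
M.~Domokos and A.~N. Zubkov, {\em Semi-invariants of quivers as
determinants}, Transform. Groups {\bf 6} (2001), 9--24.

\bibitem{HKV}
J.~W. Helton, I.~Klep and J.~Vol\v ci\v c, {\em Geometry of free loci and
factorization of noncommutative polynomials}, Adv. Math. {\bf 331} (2018),
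589--626.

\bibitem{IQS}
G.~Ivanyos, Y.~Qiao and K.~V. Subrahmanyam, {\em Non-commutative Edmonds'
problem and matrix semi-invariants}, Comput. Complexity {\bf 26} (2017),
717--763.

\bibitem{Iw}
Y.~Iwamasa, {\em Blow-up size for the noncommutative rank of linear
symbolic matrices with low-rank coefficients}, arXiv:2611.31963.

\bibitem{Ki}
A.~D. King, {\em Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford (2) {\bf 45} (1994), 515--530.

\bibitem{Ko}
B.~Kostant, {\em A theorem of Frobenius, a theorem of Amitsur--Levitski and
cohomology theory}, J. Math. Mech. {\bf 7} (1958), 237--264.

\bibitem{LP}
L.~Le~Bruyn and C.~Procesi, {\em Semisimple representations of quivers},
Trans. Amer. Math. Soc. {\bf 317} (1990), 585--598.

\bibitem{Lu}
D.~Luna, {\em Slices \'etales}, M\'em. Soc. Math. France {\bf 33} (1973),
81--105.

\bibitem{Ma}
V.~Makam, {\em Hilbert series and degree bounds for matrix
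(semi-)invariants}, J. Algebra {\bf 454} (2016), 14--28.

\bibitem{Sa}
D.~J. Saltman, {\em Lectures on division algebras}, CBMS Regional
Conference Series in Mathematics, vol.~94, Amer. Math. Soc., 1999.

\bibitem{SV}
A.~Schofield and M.~Van~den~Bergh, {\em Semi-invariants of quivers for
arbitrary dimension vectors}, Indag. Math. (N.S.) {\bf 12} (2001),
125--138.

\bibitem{Sh}
Y.~Shitov, {\em An improved bound for the lengths of matrix algebras},
Algebra Number Theory {\bf 13} (2019), 1501--1507.

\bibitem{We}
J.~Weyman, {\em Cohomology of vector bundles and syzygies}, Cambridge
Tracts in Mathematics, vol.~149, Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
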